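\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\db}{\bar\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\begin{document}
\title{Quantization of algebraic curves, recurrence coefficients and the Toda system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cornalba--Taylor problem asks for an inner product on the holomorphic functions of a curve in $\C^N$ for which the coordinates satisfy $\sum_j[Z_j^*,Z_j]=\hbar$. We solve it for every irreducible algebraic curve and every $\hbar>0$. Under a Gaussian growth condition the solution is unique up to a factor. For monomial curves the equation is a nonlinear recurrence, which we prove has exactly one normalized positive solution. In the plane we express this solution by Hankel determinants of semi-classical weights on unions of lattices.
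\end{abstract}

\section{Introduction}

Multiplication by the coordinates of an algebraic curve acts on an orthonormal basis of functions through matrices of recurrence coefficients. We study a nonlinear equation for these matrices, which for the parabola is a discrete Painlev\'e equation. Our aims are to solve it on every irreducible curve and, for plane monomial curves, to write the solution in terms of special functions.

The rest of the introduction states the problem, describes the known cases and recalls the $\db$-estimate that we need. In Section 2 we first solve the plane monomial case with the Toda system and its B\"acklund transformation. We then prove existence and uniqueness on an arbitrary curve, and at the end we return to the monomial curves.

\subsection{Quantum curves}

Cornalba and Taylor \cite{CT} proposed to describe a holomorphic membrane in $\C^N$ by commuting operators which obey the equations of the curve and
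\begin{equation}\label{eq}
\sum_{j=1}^N[Z_j^*,Z_j]=\hbar .
\end{equation}
They constructed solutions as formal expansions in $\hbar$. Arnlind, Hoppe and Kontsevich \cite{AHK} study these operators as quantum minimal surfaces. Bhattacharya and Kontsevich \cite{BK}, following Nekrasov, view (\ref{eq}) as an infinite-dimensional form of King's equation \cite{King}. To our knowledge, existence at a fixed $\hbar>0$ has so far been proved only for special curves with a rotational symmetry.

We fix the meaning of (\ref{eq}) as follows. A dilation of the curve makes $\hbar=1$. Let $z=(z_1,\dots,z_N):X\to\C^N$ be the normalization of an irreducible algebraic curve. Thus $X$ is a compact connected Riemann surface with finitely many punctures, $z$ has a pole at each puncture, and $z$ is injective outside a finite set. Write $dA$ for the induced area and $\jb{z}=(1+|z|^2)^{1/2}$. For real $s$, let $\cH_s$ be the space of holomorphic functions on $X$ with
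\begin{equation}\label{Hs}
\int_X|f|^2\jb{z}^{2s}e^{-|z|^2}\,dA<\infty .
\end{equation}
When $s$ is fixed we put $\cH=\cH_s$ and $\cD=\cH_{s+1}$, and $Z_j:\cD\to\cH$ is multiplication by $z_j$. We shall see that $\cD$ is dense in $\cH$.

Consider an inner product on $\cH$ whose norm is equivalent to the one given by (\ref{Hs}), and take adjoints with respect to it. We call it \emph{admissible} if $\bigcap_j\dom Z_j^*=\cD$ and
\begin{equation}\label{defect}
\sum_j\big(\|Z_jf\|^2-\|Z_j^*f\|^2\big)=\|f\|^2+(Ef,f),\qquad f\in\cD,
\end{equation}
for a self-adjoint trace class operator $E$, the \emph{defect}. We call it a \emph{quantization} if $E=0$. Then $\sum Z_j^*Z_j=\sum Z_jZ_j^*+1$ as closed quadratic forms, and (\ref{eq}) holds entrywise in every orthonormal basis contained in $\cD$.

\subsection{Monomial curves and discrete Painlev\'e equations}

Let $z_j=\sqrt{a_j}\,t^{p_j}$, where $a_j>0$ and the positive integers $p_j$ have greatest common divisor $1$. If the monomials are orthogonal and $h_n=\|t^n\|^2$, the equation becomes
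\begin{equation}\label{rec}
\sum_ja_j\left(\frac{h_{n+p_j}}{h_n}-\frac{h_n}{h_{n-p_j}}\right)=1,\qquad n\ge0,
\end{equation}
where terms with a negative index are omitted. The difficulty is to choose the initial values so that every $h_n$ is positive. For the parabola, with $a_1=a_2=1/\hbar$ and $v_n=h_{n+1}/h_n$, the answer is known.

\begin{theorem}[{\cite{CDHM}}]\label{parabola}
For $\hbar>0$ the equation $v_n(v_{n+1}+v_{n-1}+1)=\hbar(n+1)$, with $v_{-1}=0$, has exactly one positive solution. In terms of modified Bessel functions,
$$v_0=\frac12\left(\frac{K_{5/6}(1/(6\hbar))}{K_{1/6}(1/(6\hbar))}-1\right).$$
\end{theorem}

Felder and Hoppe \cite{FH} obtained recurrences of this kind, and explicit initial values, from polynomials orthogonal for complex densities. Our formulas for the curves $(t,t^q)$ should be compared with theirs.

Our starting point is the treatment of generalized Charlier polynomials by Filipuk and Van Assche \cite{FVA}. There the Pearson equation of the weight yields a discrete system, and an exponential parameter yields the Toda system. Taken together, they exhibit the discrete system as a B\"acklund transformation. The initial value solves a Riccati equation, and mixing the two lattices of \cite{SVA} produces its general solution. We run this scheme backwards, from (\ref{rec}) to a weight, and the weight tells us which mixture of lattices gives positivity.

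\subsection{Integration by parts on a curve}

Let $\mu$ be a smooth positive measure on $X$. In a local coordinate, $d\mu=e^{-\Phi}\,i\,dt\wedge d\bar t$. The curvature $\Theta=i\partial\db\Phi$ is globally defined, and we assume that it is positive. For a form $\alpha=a\,d\bar t$ put $|\alpha|^2=|a|^2/\Phi_{t\bar t}$ and $\|\alpha\|^2=\int|\alpha|^2d\mu$. Let $P$ be the orthogonal projection of $L^2(\mu)$ onto its holomorphic functions.

\begin{theorem}[{\cite{Hor}, see also \cite{Ber}}]\label{hor}
For smooth compactly supported $\alpha=a\,d\bar t$,
\begin{equation}\label{bochner}
\|\db^*\alpha\|^2=\|\alpha\|^2+\int_X\big|\partial_{\bar t}(a/\Phi_{t\bar t})\big|^2d\mu .
\end{equation}
The maximal operator $\db$ on $L^2(\mu)$ has a bounded right inverse, and on its domain
\begin{equation}\label{horest}
\|(1-P)u\|\le\|\db u\| .
\end{equation}
\end{theorem}

On a general curve, (\ref{bochner}) takes the place of the Pearson equation. It gives (\ref{eq}) only up to a defect, which we remove by minimizing a potential of Toda type. That step needs analysis which is not in \cite{FVA}. Its finite-dimensional part follows King \cite{King}. The idea of extracting a destabilizing projection from unbounded metrics is due to Uhlenbeck and Yau \cite{UY} and Simpson \cite{Sim}. We also use De Giorgi's iteration.

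\section{Main results}

The principal result of this section is the following.

\begin{theorem}\label{main}
For every irreducible algebraic curve in $\C^N$ there is exactly one real $s$ for which $\cH_s$ carries a quantization. This quantization is unique up to a positive factor.
\end{theorem}

The proof occupies Sections \ref{s:weight}--\ref{s:exist}. We begin with the curves that can be solved explicitly.

\subsection{The Toda system}

Take $N=2$ and coprime exponents $p<q$, and put $d=p+q$. After rescaling $t$, the two coefficients in (\ref{rec}) are $e^\tau$ and $e^{-\tau}$ for some real $\tau$. Put
$$A_n=e^\tau\frac{h_{n+p}}{h_n},\qquad B_n=e^{-\tau}\frac{h_{n+q}}{h_n},\qquad D_n=\frac{h_{n+d}}{h_n}$$
for $n\ge0$, and let all three vanish for $n<0$. Then $D_n=A_nB_{n+p}=B_nA_{n+q}$ for all $n$, and (\ref{rec}) reads
\begin{equation}\label{string}
A_n-A_{n-p}+B_n-B_{n-q}=1,\qquad n\geq 0.
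\end{equation}

For a smooth function $f(\tau)$ let $\Delta_0[f]=1$ and
$$\Delta_k[f]=(-1)^{k(k-1)/2}\det\big(f^{(i+j)}\big)_{0\le i,j<k}.$$
Suppose that $h_0,\dots,h_{d-1}$ are functions of $\tau$ for which all these determinants are positive, and define
\begin{equation}\label{hankel}
h_{r+dk}=\frac{\Delta_{k+1}[h_r]}{\Delta_k[h_r]},\qquad 0\le r<d,\quad k\ge0 .
\end{equation}
Jacobi's identity $\Delta_{k+1}\Delta_{k-1}=-\Delta_k^2(\log\Delta_k)''$ shows that $L_n=h_n'/h_n$ satisfies
\begin{equation}\label{toda}
L_n'=D_{n-d}-D_n .
\end{equation}
We thus have one Toda system for each residue class modulo $d$.

\subsection{Relation to the B\"acklund transformation}

The classical B\"acklund transformation of the Toda system links the residue classes through the equations
$$(\mathrm{a}_n)\quad L_n=B_{n-q}-A_n,\qquad\qquad(\mathrm{b}_n)\quad L_n=B_n-A_{n-p}-1 .$$
Their difference is (\ref{string}). We claim that they hold for all $n\geq 0$ as soon as
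\begin{equation}\label{linear}
h_n'=-e^\tau h_{n+p}\quad(0\le n<q),\qquad h_n'+h_n=e^{-\tau}h_{n+q}\quad(0\le n<p).
\end{equation}
These linear equations are just $(\mathrm a_n)$ for $n<q$ and $(\mathrm b_n)$ for $n<p$.

Assume $(\mathrm a_n)$, and also $(\mathrm b_{n-q})$ if $n\ge q$. For $n\geq q$ we get
$$B_{n-q}'=B_{n-q}(L_n-L_{n-q}-1)=D_{n-d}-D_{n-q},$$
and for $n<q$ the outer terms are both zero. Differentiating $(\mathrm a_n)$ and using (\ref{toda}) gives
$$A_n'=D_n-D_{n-q}=A_n(B_{n+p}-B_{n-q}).$$
Since also $A_n'=A_n(1+L_{n+p}-L_n)$, we obtain $(\mathrm b_{n+p})$.

Likewise, assume $(\mathrm b_n)$, and also $(\mathrm a_{n-p})$ if $n\ge p$. Then $A_{n-p}'=D_{n-p}-D_{n-d}$, and differentiating $(\mathrm b_n)$ gives $B_n'=B_n(A_{n-p}-A_{n+q})$. Since also $B_n'=B_n(L_{n+q}-L_n-1)$, we obtain $(\mathrm a_{n+q})$. The claim follows by induction.

\subsection{Initial conditions}

It remains to find a solution of (\ref{linear}) with positive determinants. For $0\le r<d$, let $I_r$ be the set of $j\in\{0,\dots,d-1\}$ for which the remainder of $r+jp$ modulo $d$ is less than $q$. With $j$ running over $0,\dots,d-1$, define
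\begin{align}
w_r(y)&=d^{((q-p)y+2r)/d}\prod_{j\in I_r}\Gamma\Big(\frac{y+j}d\Big)\prod_{j\notin I_r}\Gamma\Big(1-\frac{y+j}d\Big),\notag\\
h_r(\tau)&=\frac1{2\pi i}\int_{1/2-i\infty}^{1/2+i\infty}e^{-\tau y}w_r(y)\,dy .\label{seed}
\end{align}
Replace $r$ by $r+p$ modulo $d$, and $y$ by $y+1$. The gamma factor with $j=0$ is then replaced by the corresponding factor with $j=d$, and the other gamma factors remain. This gives the Pearson relations
\begin{align*}
w_{n+p}(y+1)&=y\,w_n(y)&&(n<q),\\
w_{n+q}(y-1)&=(1-y)\,w_n(y)&&(n<p).
\end{align*}
The poles of $w_n$ are simple and lie at integers, and $w_n$ decays exponentially in vertical strips. The factors $y$ and $1-y$ cancel the only pole met when the contour is shifted by one unit. Hence (\ref{linear}) holds.

By Euler's integral, $e^{\tau/2}h_r(\tau)$ is, up to a translation and a positive factor, a convolution $f=\varphi_1*\dots*\varphi_d$ of Schwartz functions of the form $\exp(\pm\beta\tau-e^{\pm d\tau})$ with $\beta>0$. The factor $e^{\tau/2}$ only multiplies $\Delta_k$ by $e^{k\tau/2}$. We now use a standard argument of total positivity \cite{Kar}. By Andr\'eief's formula,
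$$\Delta_k[f](x-y)=\det\big(\partial_x^i\partial_y^jf(x-y)\big)$$
is the integral, over increasing $k$-tuples $u^1,\dots,u^{d-1}$, of
$$\det\big(\partial_x^i\varphi_1(x-u^1_l)\big)\,\det\big(\varphi_2(u^1_l-u^2_{l'})\big)\cdots\det\big(\partial_y^j\varphi_d(u^{d-1}_l-y)\big).$$
Each kernel $\varphi_i(x-y)$ is the product of a positive function of $x$, a positive function of $y$, and $e^{F(x)G(y)}$ with $F',G'>0$. The two outer determinants are therefore positive multiples of positive Vandermonde determinants. The inner ones are positive because $\det(e^{F_lG_{l'}})>0$ for increasing sequences. Thus $\Delta_k[h_r]>0$, and we have proved the following.

\begin{theorem}\label{explicit}
For all coprime $1\le p<q$ and all real $\tau$, formulas (\ref{seed}) and (\ref{hankel}) give a positive solution of (\ref{string}).
\end{theorem}

\begin{remark}
Closing the contour to the left turns $h_r$ into a sum over the $q$ lattices $j+d\mathbb N$, $j\in I_r$, with signed weights of hypergeometric type. The numbers $-D_{r+dk}$ are the recurrence coefficients, usually written $a_{k+1}^2$, of the associated monic orthogonal polynomials. For the parabola this is a bi-lattice. In that case $h_0$ is proportional to $e^{x/2}x^{1/6}K_{1/6}(x/2)$ with $x=e^{3\tau}/3=1/(3\hbar)$, and $v_0=-\hbar L_0$ is the value in Theorem \ref{parabola}.
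\end{remark}

\subsection{A weight on an arbitrary curve}\label{s:weight}

From here on $C$ and $c$ denote positive constants, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $Q^\perp=1-Q$.

After a unitary change of coordinates, $z_1$ has at each puncture a pole of the highest order among the $z_j$. Then $z_1:X\to\C$ is proper, say of degree $m$, and $\jb{z_1}$ is comparable to $\jb z$. Outside a compact set, $t=z_1$ is a local coordinate, and Puiseux expansions give
\begin{equation}\label{puiseux}
z_j'=O(1),\qquad z_j''=O(|t|^{-1-1/m}).
\end{equation}

Take a smooth positive measure which equals $|t|^{2s}e^{-|z|^2}i\,dt\wedge d\bar t$ outside a compact set. There its curvature $\Theta_0$ equals $\omega=i\partial\db|z|^2$. Since $\int\omega=\infty$, there is a positive form $\Theta$ such that $\Theta-\Theta_0$ has compact support and integral zero. Solve $i\partial\db\psi=\Theta-\Theta_0$ on the compactification of $X$ and multiply the measure by $e^{-\psi}$. The result is a \emph{reference measure} $\mu$: it defines an equivalent norm on $\cH$, and its curvature is positive and equals $\omega$ outside a compact set. Unless we say otherwise, $\cH$ carries the inner product of $L^2(\mu)$, with reproducing kernels $K_x$.

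On distant discs of radius $2$ in the coordinate $t$, the function $\Phi$ is harmonic up to a uniformly bounded term. The mean value inequality and the maximum principle therefore give three facts.
\begin{itemize}
\item[(i)] We have $\|K_x\|^2d\mu(x)\le C\Theta$.
\item[(ii)] For holomorphic $f$ and large $|\lambda|$, the mass of $|f|^2d\mu$ on $|z_1-\lambda|<1$ is at most $C$ times its mass on $1<|z_1-\lambda|<2$.
\item[(iii)] Its mass on $|z_1|\le R$ is at most $C_R$ times its mass on $R+1<|z_1|<R+2$.
\end{itemize}
Put $\gamma(\lambda)=\jb\lambda^{-2-2/m}$ and $T=P\gamma(z_1)P$. This operator is positive and injective on $\cH$, and it is of trace class by (i). Let $\Pi_\lambda$ be the orthogonal projection onto $\ker(Z_1-\lambda)^*$.

\begin{lemma}\label{ref}
\begin{itemize}
\item[(a)] $\cD$ is dense and compactly embedded in $\cH$, and $\dom Z_1^*=\cD$. The inner product is admissible, and $\pm E\le CT$.
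\item[(b)] There are operators $0\le T_k\le1$, Hilbert--Schmidt as maps $\cH\to\cD$, such that $T_k\to1$ strongly and $\|[Z_j,T_k]\|_2\to0$.
\item[(c)] $\Pi_\lambda$ has rank $m$ and is a Lipschitz function of $\lambda\in\C$. For $f\in\cD$,
\begin{equation}\label{gap}
\|\jb{z_1-\lambda}\Pi_\lambda^\perp f\|\le C\|(Z_1-\lambda)^*f\| .
\end{equation}
\item[(d)] We have $c\le\int\Pi_\lambda\,d^2\lambda\le C$ and $T\le C\int\gamma(\lambda)\Pi_\lambda\,d^2\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
We use smooth compactly supported cutoffs $\chi_k=\chi(k^{-1}\log|z_1|)$ with $0\le\chi_k\le 1$ and $\chi_k\to1$. Both $\sup|\db\chi_k|$ and $\int|\db\chi_k|^2\Theta$ tend to zero.

(a) By (\ref{horest}), $\|[P,\psi]\|\le2\sup|\db\psi|$ for bounded real Lipschitz functions $\psi$. Apply this to truncations of $\jb z$, $\operatorname{Re}z_1$ and $\operatorname{Im}z_1$. It shows that $P$ is bounded for the norm $\|\jb zu\|$, so that $\cD$ is dense, and that $[P,z_1]$ is bounded. Compactness of the embedding follows from Montel's theorem.

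Clearly $Z_j^*f=P\bar z_jf$ on $\cD$. Conversely, if $f\in\dom Z_1^*$ and $u\in L^2(\mu)$ has compact support, then
$$(z_1u,f)=(Pu,Z_1^*f)+([P,z_1]u,f).$$
Hence $\|z_1f\|\le C(\|Z_1^*f\|+\|f\|)$ and $f\in\cD$.

For $f\in\cD$ put $u_j=(1-P)\bar z_jf$ and $\alpha_j=\db u_j=f\,d\bar z_j$. Then
\begin{equation}\label{hankelop}
\|Z_jf\|^2-\|Z_j^*f\|^2=\|u_j\|^2\le\|\alpha_j\|^2 .
\end{equation}
For a lower bound, use $\|u_j\|^2\ge2\operatorname{Re}(\alpha_j,\beta)-\|\db^*\beta\|^2$ with $\beta=\chi_k\alpha_j$. By (\ref{bochner}), as $k\to\infty$,
$$\|u_j\|^2\ge\|\alpha_j\|^2-\int|f|^2\,\big|\partial_{\bar t}\big(\overline{z_j'}/\Phi_{t\bar t}\big)\big|^2d\mu .$$
Outside a compact set $\Phi_{t\bar t}=\sum|z_j'|^2$, so $\sum|d\bar z_j|^2=1$ there. By (\ref{puiseux}) the last integral is at most $C(Tf,f)$. This proves $\pm E\le CT$.

(b) Take $T_k=P\chi_kP$. It is Hilbert--Schmidt into $\cD$ by (i) and the weighted bound for $P$. Moreover $[T_k,Z_j]=Pz_j(1-P)\cdot(1-P)\chi_kP$. The first factor is bounded by (\ref{hankelop}). By (\ref{horest}) and (i), the squared Hilbert--Schmidt norm of the second is at most $C\int|\db\chi_k|^2\Theta$.

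(c) Facts (ii) and (iii) give $\|(z_1-\lambda)f\|\ge c\|f\|$ uniformly in $\lambda$. The range of $Z_1-\lambda$ consists of the functions in $\cH$ that vanish on the divisor $z_1=\lambda$. It has codimension $m$, because $\cH$ contains all regular functions on $X$. The lower bound implies $\|\Pi_\lambda^\perp f\|\le C\|(Z_1-\lambda)^*f\|$. Estimate (\ref{hankelop}) remains valid for $Z_1-\lambda$, and applying it to $\Pi_\lambda^\perp f$ gives (\ref{gap}). In particular $\|\Pi_\lambda^\perp\Pi_{\lambda'}\|\le C|\lambda-\lambda'|$, which yields the Lipschitz property.

(d) We have $|f(x)|\le\|K_x\|\,\|\Pi_{z_1(x)}f\|$. Together with (i) and (iii), this gives the lower bound and the bound for $T$.

For the upper bound let $f\in\ran\Pi_\lambda$ and $u=\overline{(z_1-\lambda)}f$. Then $Pu=0$, so $\|u\|\le C\|f\|$ by (\ref{horest}). If $\psi$ is a truncation of $\jb{z_1-\lambda}$, then
$$\|\psi u\|\le\|[P,\psi]u\|+\|\db(\psi u)\|\le C\|u\|+C\|\psi f\|\le C\|f\| .$$
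Thus $\|\jb{z_1-\lambda}^2\Pi_\lambda\|\le C$. By duality, $\|\Pi_\lambda f\|\le C\|\jb{z_1-\lambda}^{-2}f\|$ for all $f\in\cH$. Now square and integrate in $\lambda$.
\end{proof}

Call $\lambda$, and the points of $X$ above it, \emph{generic} if its fibre consists of $m$ points with distinct images under $z$. Only finitely many $\lambda$ are excluded, so the generic points form a connected set. For generic $\lambda$ the kernels $K_x$ of the fibre are a basis of $\ran\Pi_\lambda$. Hence, for generic $x$, the common kernel of the operators $(Z_j-z_j(x))^*$ is spanned by $K_x$. This is a statement about continuous linear functionals, so it holds for every equivalent inner product.

\subsection{Uniqueness and the choice of the exponent}

\begin{lemma}\label{compare}
Let $\cH_s$ and $\cH_{s'}$, with $s'\le s$, carry admissible inner products with defects $E$ and $E'$.
\begin{itemize}
\item[(a)] If $E=0$ and $E'=0$, then $s=s'$ and the inner products are proportional.
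\item[(b)] If $s=s'$, then $\Tr E=\Tr E'$.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof adjoints and kernels refer to the two given inner products, and primes refer to the second space. Consider operators $Y$ such that $Y:\cH\to\cD'$ and $Y^*:\cH'\to\cD$ are Hilbert--Schmidt. Put
$$\delta Y=(Z_j'Y-YZ_j)_j,\qquad \bar\delta Y=(Z_j'^*Y-YZ_j^*)_j .$$
For two such operators,
\begin{equation}\label{weitz}
(\delta Y_1,\delta Y_2)_2-(\bar\delta Y_1,\bar\delta Y_2)_2=\Tr(Y_2^*E'Y_1)-\Tr(Y_1EY_2^*).
\end{equation}
For finite rank this follows from (\ref{defect}), since the mixed terms cancel. The general case follows by truncating matrices in orthonormal bases of $\cH,\cH'$ that are also orthogonal in $\cD,\cD'$.

Let $J:\cH\to\cH'$ be the inclusion. The Gram operator of an admissible inner product, relative to the reference one, maps $\cD$ onto $\cD$. It is an isomorphism of $\cD$ by the closed graph theorem. We may therefore take $Y_1=JT_k$. Then $\delta Y_1\to0$, and (\ref{weitz}) with $Y_2=Y_1$ shows that $\bar\delta Y_1$ stays bounded.

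(a) Here (\ref{weitz}) gives $\bar\delta Y_1\to0$, so $Z_j'^*J=JZ_j^*$ on $\cD$. Hence $J^*J$ commutes with all $Z_j^*$, and each generic $K_x$ is an eigenvector of $J^*J$. Nearby kernels are not orthogonal, so the eigenvalue is locally constant, and therefore constant. These kernels span a dense subspace, so $J$ is a multiple of an isometry. Since $J$ is compact when $s'<s$, we must have $s=s'$.

(b) Take also $Y_2=(T_kJ^{-1})^*$. Then $\bar\delta Y_2\to0$, and $\delta Y_2$ stays bounded by (\ref{weitz}). So the left side of (\ref{weitz}) tends to $0$, while the right side tends to $\Tr E'-\Tr E$.
\end{proof}

Part (a) is the uniqueness in Theorem \ref{main}. By part (b), $\theta(s)=\Tr E$ depends only on $s$.

\begin{lemma}\label{exponent}
The function $\theta$ is continuous and $\theta(s+1)=\theta(s)+m$. In particular it has a zero.
\end{lemma}

\begin{proof}
Let $Q$ be a projection of finite rank with range in $\cD$ and with $QZ_jQ^\perp=0$ for all $j$. Summing (\ref{defect}) over an orthonormal basis of its range gives
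\begin{equation}\label{flux}
\sum_j\|Q^\perp Z_jQ\|_2^2=\Tr Q+\Tr(EQ).
\end{equation}
Take $Q=\Pi_0$. Multiplication by $z_1$ identifies $\cH_{s+1}$ with $\ker Q\subset\cH_s$. On this subspace the adjoints are $Q^\perp Z_j^*$, with common domain $\cD\cap\ker Q$. The induced inner product on $\cH_{s+1}$ is thus admissible, with defect $Q^\perp(E+\sum Z_jQZ_j^*)Q^\perp$. By (\ref{flux}) its trace is $\theta(s)+m$.

Now let $\mu$ be a reference measure for $s_0$, and let $\ell$ be a smooth real function equal to $\log|z_1|^2$ outside a compact set. For small $\epsilon$ the measure $e^{\epsilon\ell}\mu$ is a reference measure for $s_0+\epsilon$, with uniform constants. Multiplication by $e^{\epsilon\ell/2}$ carries all our operators to $L^2(\mu)$. It turns $\db$ into
$$\db-\tfrac\epsilon2(\db\ell)=\db\,V_\epsilon,\qquad V_\epsilon=1-\tfrac\epsilon2G\,(\db\ell),$$
where $G$ is a bounded right inverse of $\db$, and $(\db\ell)$ is multiplication by a bounded form.

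Hence the projection $P_\epsilon$ onto $V_\epsilon^{-1}\cH$ and the minimal solution operator $(1-P_\epsilon)V_\epsilon^{-1}G$ are norm continuous in $\epsilon$. So are $T_\epsilon$ and, by (\ref{hankelop}), $E_\epsilon$. Point evaluation is an integral against a test function, so $\|K_x\|$ is continuous in $\epsilon$. By (i) and dominated convergence, $\Tr T_\epsilon$ is continuous. The traces of the positive operators $CT_\epsilon\pm E_\epsilon$ are lower semicontinuous and have a continuous sum. Both are therefore continuous, and so is $\Tr E_\epsilon$.
\end{proof}

From now on we fix $s$ with $\Tr E=0$ and use the reference inner product.

\subsection{Operators of finite energy}

For a bounded self-adjoint operator $u$ on $\cH$ put
$$\cE(u)=\sum_j\|[Z_j,u]\|_2^2\in[0,\infty],$$
where the commutators are understood as forms on $\cD$. This energy is weakly lower semicontinuous. If it is finite, then $u$ preserves $\dom Z_1^*=\cD$.

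If $\|u_n\|+\cE(u_n)$ is bounded, then $u_nf$ is bounded in $\cD$ for each $f\in\cD$. By the compact embedding, \emph{a subsequence of $u_n$ converges strongly, and its commutators converge weakly.}

For $u$ of finite energy define $\eta(\lambda)=\|[Z_1^*,u]\Pi_\lambda\|_2$ and $Y_\lambda=\Pi_\lambda^\perp u\Pi_\lambda$. Since $(Z_1-\lambda)^*u\Pi_\lambda=[Z_1^*,u]\Pi_\lambda$, Lemma \ref{ref} gives
\begin{equation}\label{eta}
\|\jb{z_1-\lambda}Y_\lambda\|_2\le C\eta(\lambda),\qquad\int\eta^2\,d^2\lambda\le C\cE(u).
\end{equation}

\begin{lemma}\label{stable}
Let $Q\ne1$ be an orthogonal projection with $\cE(Q)<\infty$ and $QZ_jQ^\perp=0$ for all $j$. Then $Q$ has finite rank and (\ref{flux}) holds.
\end{lemma}

\begin{proof}
Let $S=\ker Q$. The subspace $S\cap\cD$ is dense in $S$, and each $Z_j$ maps it into $S$. Fix a nonzero $f_0\in S$. All but countably many $\lambda$ are generic and have no zero of $f_0$ in their fibre. For such $\lambda$, the restrictions of $S$ to the fibre form a subspace of $\C^m$ which contains a nowhere vanishing vector. It is invariant under the $z_j$, and these separate the points of the fibre. So it is all of $\C^m$, and $N_\lambda=Q^\perp\ran\Pi_\lambda$ has dimension $m$.

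Since $Q^\perp Z_1^*Q=0$, every $f\in N_\lambda$ satisfies $Q^\perp(Z_1-\lambda)^*f=0$, that is,
$$(Z_1-\lambda)^*f=[Q,Z_1^*]f .$$
Testing against $\cD$ shows that unit vectors $f_\lambda\in N_\lambda$ tend weakly to zero as $\lambda\to\infty$. The commutator is compact, so $\Pi_\lambda^\perp f_\lambda\to0$ by (\ref{gap}). The spaces $N_\lambda\subset S$ and $\ran\Pi_\lambda$ have the same dimension, and it follows that $\|Q\Pi_\lambda\|\to0$. By continuity this holds without exceptional $\lambda$.

Now apply (\ref{eta}) to $u=Q$. We have $\Pi_\lambda Q\Pi_\lambda-(\Pi_\lambda Q\Pi_\lambda)^2=Y_\lambda^*Y_\lambda$, so $\Tr(Q\Pi_\lambda)\le C\eta(\lambda)^2$ for large $|\lambda|$. Also $\Tr(Q\Pi_\lambda)\le m$ everywhere. Lemma \ref{ref}(d) gives $\Tr Q<\infty$. Finally $\ran Q=Q\cD\subset\cD$, so (\ref{flux}) applies.
\end{proof}

Define the faithful state $\nu(A)=\Tr(TA)/\Tr T$. By Lemma \ref{ref}(a), $|\Tr(EA)|\le C\nu(A)$ for $A\ge0$.

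\begin{lemma}\label{sobolev}
Let $0\le u\le1$, and let $Q_0,Q_1$ be orthogonal projections with $uQ_0=0$, $uQ_1=Q_1$ and $\nu(Q_0)\ge1/2$. Then $\nu(Q_1)\le C\cE(u)^{4/3}$.
\end{lemma}

\begin{proof}
We may assume that $\cE=\cE(u)$ is small.

\emph{Step 1.} Let $k_x=K_x/\|K_x\|$. For generic $x$ and $f\in\cD$,
$$\|f-(f,k_x)k_x\|\le C_x\sum_j\|(Z_j-z_j(x))^*f\| ,$$
with $C_x$ locally bounded. Indeed, with $\lambda=z_1(x)$, estimate (\ref{gap}) controls $\Pi_\lambda^\perp f$ in $\cD$, and on $\ran\Pi_\lambda$ the $Z_j^*$ are diagonalizable with distinct joint eigenvalues.

Put $\tilde u(x)=(uk_x,k_x)$. Taking $f=uk_x$ gives $\|(u-\tilde u(x))k_x\|\le C_x\cE^{1/2}$. Pairing with $k_y$ shows that $|\tilde u(x)-\tilde u(y)|\le C_x\cE^{1/2}$ for $y$ in a neighbourhood of $x$ that does not depend on $u$. Fix a closed disc $\Omega$ of generic values. Since the generic points form a connected set, there is $\kappa\in[0,1]$ such that $v=u-\kappa$ satisfies $\|v\Pi_\lambda\|_2\le C\cE^{1/2}$ on $\Omega$.

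\emph{Step 2.} The function $\rho(\lambda)=\|\Pi_\lambda v\Pi_\lambda\|_2$ is Lipschitz, and $d(\rho^2)=2\Tr(v\Pi v\,d\Pi)$. The derivative of a projection is off-diagonal, so $|\nabla\rho|\le C\|Y_\lambda\|_2\le C\eta$ almost everywhere. Apply the scale invariant Poincar\'e--Sobolev inequality on the concentric discs $2^k\Omega$. For $r=2,4$ it bounds the $L^r$-average of $\rho$ on $2^k\Omega$ by $C(k+1)\cE^{1/2}$. Summing over $k$ gives
\begin{equation}\label{rho}
\int\rho^r\gamma\,d^2\lambda\le C\cE^{r/2},\qquad r=2,4 .
\end{equation}
By Lemma \ref{ref}(d), (\ref{eta}) and (\ref{rho}), we have $\nu(v^2)\le C\cE$. As $v^2\ge\kappa^2Q_0$ and $\cE$ is small, $\kappa\le1/2$. Then $Q_1\le4v^2$, so $\nu(Q_1)\le C\cE$. We may now assume $\cE>0$.

\emph{Step 3.} We have
$$(1-\kappa)Q_1\Pi_\lambda=Q_1\Pi_\lambda\cdot\Pi_\lambda v\Pi_\lambda+Q_1Y_\lambda .$$
Considering $\rho\le1/4$ and $\rho>1/4$ separately, we find
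$$\|Q_1\Pi_\lambda\|_2^2\le C\big(\rho^4+\|Q_1Y_\lambda\|_2^2\big).$$
Put $L=\cE^{-1/6}$. For $|\lambda|\le L$, the squared norm of $Q_1P\,1_{\{|z_1-\lambda|<L\}}$ is at most $CL^4\nu(Q_1)$, because $\gamma(z_1)\ge cL^{-4}$ on that set. On the complementary set we use (\ref{eta}). Together these give
$$\|Q_1Y_\lambda\|_2^2\le C(L^4\cE+L^{-2})\eta^2\le C\cE^{1/3}\eta^2 .$$
For $|\lambda|>L$ we have $\gamma\le\cE^{1/3}$ and $\|Q_1Y_\lambda\|_2\le C\eta$. Integrating against $\gamma$ yields $\nu(Q_1)\le C(\cE^2+\cE^{4/3})$.
\end{proof}

\subsection{The Toda potential and existence}\label{s:exist}

\emph{The truncated problem.} Let $U\subset\cD$ be finite-dimensional, with orthogonal projection $P_U$. For $G\in GL(U)$, extended by the identity on $U^\perp$, put $\tilde Z_j=GZ_jG^{-1}$ and
$$\mathcal F(G)=\sum_j\|\tilde Z_j-P_U^\perp Z_jP_U^\perp\|_2^2+\log\det(G^*G).$$
This smooth function depends only on $G^*G=e^\xi$. Let $P_a$ be the spectral projections of $\xi$ on $\cH$, including the one for $a=0$. For $a\ne b$ put $c_{ab}=\sum_j\|P_aZ_jP_b\|_2^2$. Then
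$$\mathcal F(e^{t\xi/2})-\mathcal F(1)=\sum_{a\ne b}c_{ab}\big(e^{t(a-b)}-1\big)+t\Tr\xi .$$
This is convex in $t$. For $\xi\ne0$ it tends to $+\infty$ as $t\to+\infty$. That is clear if some $c_{ab}$ with $a>b$ is positive. Otherwise the negative spectral subspace of $\xi$ is finite-dimensional and invariant under $Z_1$. It is zero, since $Z_1$ has no eigenvector, and so $\Tr\xi>0$.

By convexity along rays and compactness of the unit sphere, $\mathcal F$ attains its minimum, say at $G=e^{\xi/2}$. The variations $G\mapsto e^{\epsilon\zeta}G$, with $\zeta$ self-adjoint on $U$, give
\begin{equation}\label{galerkin}
\sum_j\big(\|\tilde Z_jf\|^2-\|\tilde Z_j^*f\|^2\big)=\|f\|^2,\qquad f\in U .
\end{equation}
Subtract this from (\ref{defect}) and sum over an eigenbasis of $\xi$ in $U$, with weights given by a function $\phi$ of the eigenvalue. For $\phi(0)=0$ we obtain
\begin{equation}\label{key}
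\sum_{a\ne b}c_{ab}\big(e^{a-b}-1\big)\big(\phi(a)-\phi(b)\big)=\Tr\big(E\phi(\xi)\big).
\end{equation}
Since $\Tr E=0$, this holds for every real function $\phi$. When $\phi$ is nondecreasing, all terms on the left are nonnegative.

For $0<r\le1$, let $\phi_{t,r}$ be $0$ up to $t$, be $1$ from $t+r$ on, and be linear in between. Then $|\phi_{t,r}(a)-\phi_{t,r}(b)|\le(2/r)|e^{a-b}-1|$. Using (\ref{key}) and $\Tr E=0$ again, we get
\begin{equation}\label{cacc}
\cE(\phi_{t,r}(\xi))\le\frac Cr\min\big\{\nu(\xi>t),\ \nu(\xi<t+r)\big\},
\end{equation}
where the inequalities inside $\nu$ denote spectral projections.

\medskip
\emph{Tightness.} Choose increasing spaces $U_n$ whose union is dense in $\cD$. Let $\xi_n$ be the minimizers, and let $M_n$ be a median of the spectral distribution of $\xi_n$ in the state $\nu$. We claim that the distributions of $\xi_n-M_n$ are tight.

Suppose not. By the pigeonhole principle there are a subsequence and intervals $[t_n-l_n,t_n+l_n]$, with $l_n\to\infty$, whose mass tends to zero while the masses on both sides stay bounded below. Let $Q_n^+$ and $Q_n^-$ be the spectral projections above and below the interval. By (\ref{cacc}) we may assume that $u_n=\phi_{t_n,1}(\xi_n)$ converges strongly to an operator $Q$ of finite energy. Since $T$ is injective, $1-Q_n^+-Q_n^-\to0$ strongly. Hence $Q_n^+\to Q$ and $Q_n^-\to1-Q$, and $Q$ is a projection different from $0$ and $1$.

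Keeping only part of the sum in (\ref{key}), we have
$$(e^{2l_n}-1)\sum_j\|Q_n^+Z_jQ_n^-\|_2^2+(1-e^{-2l_n})\sum_j\|Q_n^-Z_jQ_n^+\|_2^2\le\Tr(Eu_n).$$
The operators $Q_n^\pm Z_jQ_n^\mp=\mp Q_n^\pm[Z_j,u_n]Q_n^\mp$ converge weakly. In the limit,
$$QZ_jQ^\perp=0,\qquad\sum_j\|Q^\perp Z_jQ\|_2^2\le\Tr(EQ).$$
Lemma \ref{stable} and (\ref{flux}) now give $\Tr Q\le0$, a contradiction.

\medskip
\emph{A uniform bound.} Put $y(t)=\nu(\xi_n>t)$. For $t\ge M_n$, Lemma \ref{sobolev} and (\ref{cacc}) give
$$y(t+r)\le C\big(y(t)/r\big)^{4/3}.$$
Hence $y_k=y(t+1-2^{-k})$ satisfies $y_k\le C2^{4k/3}y_{k-1}^{4/3}$. If $y_0$ is below a constant $\epsilon_0>0$ that does not depend on $n$, induction gives $y_k\le2^{-4k}\epsilon_0$. Then $y(t+1)=0$, and $\xi_n\le t+1$ because $\nu$ is faithful.

By tightness we conclude that $\xi_n\le M_n+C$. The same argument with $1-\phi_{t,r}$ gives $\xi_n\ge M_n-C$. Since $0$ is an eigenvalue of $\xi_n$, the norms $\|\xi_n\|$ are bounded.

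\medskip
\emph{The limit.} Identity (\ref{key}) with $\phi(a)=a$ now bounds $\sum c_{ab}(a-b)^2$. Hence $g_n=e^{\xi_n}$ and $g_n^{-1}$ have bounded norms and energies. Along a subsequence they converge strongly to positive operators $g$ and $g^{-1}$ of finite energy. In particular $g\cD=\cD$.

For the inner product $(g\,\cdot,\cdot)$ the adjoints have common domain $\cD$, and there they are
$$Z_j^\dagger=g^{-1}Z_j^*g=Z_j^*+R_j,\qquad R_j=g^{-1}[Z_j^*,g].$$
This inner product is a quantization if and only if
$$\sum_j\big((gZ_jf,Z_jf_1)-(gZ_j^\dagger f,Z_j^\dagger f_1)\big)=(gf,f_1)$$
for all $f,f_1\in\cD$. With $f_1=g^{-1}f_2$ the condition becomes
\begin{equation}\label{div}
(Ef,f_2)+\sum_j\big((R_jZ_jf,f_2)-(R_jf,Z_j^*f_2)\big)=0 .
\end{equation}
By the same computation, (\ref{galerkin}) says that (\ref{div}) holds for $f,f_2\in U_n$ with $g_n$ in place of $g$. Equation (\ref{div}) is affine in the $R_j$, and $g_n^{-1}[Z_j^*,g_n]\to R_j$ weakly. So it holds for $g$ on $\bigcup U_n$, and by density on $\cD$. This completes the proof of Theorem \ref{main}.\qed

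\subsection{Revisiting the monomial curves}

For a monomial curve, a rotation of $t$ carries the quantization to a quantization and fixes the function $1$. By uniqueness the inner product is rotation invariant. The monomials are therefore orthogonal, and $h_n=\|t^n\|^2$ is a positive solution of (\ref{rec}). Up to bounded factors, the $h_n$ are the moments of the weight in (\ref{Hs}). These moments are log-convex, so $h_{n+1}/h_n\ge c$.

We show that there is no other positive solution, whatever its growth. Draw an edge $e$ from $e^-=n$ to $e^+=n+p_j$ for each $n$ and $j$, and put $c_e=a_jh_{e^+}/h_{e^-}$. These numbers are bounded below. Equation (\ref{rec}) says that at each vertex the outflow exceeds the inflow by $1$. If $\partial_n$ is the set of edges with $e^-\le n<e^+$, it follows that $\sum_{\partial_n}c_e=n+1$. In particular $c_e\le e^-+1$.

Let $\tilde h$ be any positive solution. It too satisfies $\tilde c_e\le e^-+1$, and we need a lower bound. Each vertex has an outgoing edge with $\tilde c\ge1/N$. Follow such edges from $e^-$ until a vertex $k$ is reached for which $k-e^+$ lies in the semigroup generated by the $p_j$. This takes a bounded number of steps, so
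$$c\,\tilde h_{e^-}\le\tilde h_k\le(e^-+2)^C\,\tilde h_{e^+}.$$
Put $\xi_n=\log(\tilde h_n/h_n)$ and $\nabla_e=\xi_{e^+}-\xi_{e^-}=\log(\tilde c_e/c_e)$. We have shown that $|\nabla_e|\le C\log(e^-+2)$.

Let $\epsilon_e=(\tilde c_e-c_e)\nabla_e\ge0$ and $S_n=\sum_{e^+\le n}\epsilon_e$. The flow $\tilde c-c$ has no sources, so summation by parts gives
$$S_n=\sum_{e\in\partial_n}(\tilde c_e-c_e)(\xi_{e^-}-\xi_n).$$
For a fixed large $L$, each $e^-$ in this sum is joined to $n$ by an undirected path of bounded length whose edges end in $(n-L,n+L]$. This already gives $S_n=O(n\log n)$. For edges in that range our bounds also imply
$$(\tilde c_e-c_e)^2\le Cn\,\epsilon_e,\qquad\nabla_e^2\le C\epsilon_e\log n .$$
Hence $S_n\le C\sqrt{n\log n}\,(S_{n+L}-S_{n-L})$, and $S_{n+L}\ge(1+cn^{-2/3})S_{n-L}$ for large $n$. Unless $S_n$ vanishes identically, it grows faster than any power of $n$, which is impossible. So $\xi$ is constant, and we arrive at the following statement.

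\begin{theorem}\label{monomial}
For every $N$, all $a_j>0$ and all positive integers $p_j$ with greatest common divisor $1$, the recurrence (\ref{rec}) has exactly one positive solution with $h_0=1$. It is the quantization of Theorem \ref{main}. For the plane curves of Theorem \ref{explicit} it is given, up to normalization, by (\ref{seed}) and (\ref{hankel}).
\end{theorem}

\section{Discussion}

The earlier results on (\ref{eq}) and those obtained here compare as follows.
\begin{enumerate}
\item
\begin{enumerate}
\item A line is quantized by the Fock space. The hyperbola has a one-parameter family of elementary solutions, see \cite{AHK}.
\item The parabola leads to Bessel function solutions of the fifth Painlev\'e equation \cite{CDHM} and to orthogonal polynomials with a complex density \cite{FH}.
\item Every curve $(t^p,t^q)$ is solved by Hankel determinants of weights on $q$ lattices (Theorem \ref{explicit}).
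\item Every monomial curve in $\C^N$ has a unique normalized positive solution (Theorem \ref{monomial}).
\end{enumerate}
\item
\begin{enumerate}
\item For curves without symmetry, \cite{CT} gives formal expansions in $\hbar$.
\item Every irreducible algebraic curve has an exact solution for every $\hbar>0$, with no restriction on its genus, singularities or branches at infinity (Theorem \ref{main}).
\end{enumerate}
\end{enumerate}

Our uniqueness statement concerns the scale $\cH_s$, in which all punctures have the same exponent. The family of solutions for the hyperbola shows that some condition of this kind is needed.

We have not computed the exponent. The half-form correction of \cite{CT} suggests $s=-(2\mathsf g-2+m+r)/(2m)$ when $X$ has genus $\mathsf g$ and $r$ punctures, but we have no proof of this. It would also be interesting to know whether the Toda system yields explicit solutions for plane curves without rotational symmetry. Varieties of higher dimension, as considered in \cite{BK}, need a different argument, because the cutoffs in Lemma \ref{ref}(b) rely on the parabolicity of $X$.

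\end{document}
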